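\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Witten's question on the general quintic]{Witten's Question for the Tangent Bundle\\ of the General Quintic Threefold}
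\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J60, 14D15, 14H45}
\keywords{Quintic threefold, tangent bundle, bundle deformation, rational curve, Dwork pencil}

\begin{document}
\begin{abstract}
Witten asked whether the sum of the tangent bundle and the trivial line bundle on a Calabi--Yau threefold can be deformed to a stable bundle that is nontrivial on every rational curve. We show that for the general quintic threefold $X$ the answer is negative: every stable small deformation of $T_X\oplus\OO_X$ is trivial on some smooth rational curve of degree seven. More precisely, for every $k\ge0$, a small deformation of $T_X\oplus\OO_X^{\oplus k}$ is nontrivial on all rational curves if and only if it is an iterated extension of $T_X$ and $k$ trivial line bundles. In particular, although $T_X$ moves in a family of dimension $224$, it is isolated among the bundles that are nontrivial on all rational curves.
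\end{abstract}
\maketitle

\section{Introduction}

The tangent bundle of a Calabi--Yau threefold $X$ is nontrivial on every
rational curve, because its pullback to $\PP^1$ receives a nonzero map from
$\OO(2)$. The same is true of $T_X\oplus\OO_X$. A deformation of either
bundle has no evident reason to inherit this property, which imposes one
equation for each rational curve on $X$.

These equations arose in heterotic string theory, where an isolated rational
curve contributes nothing to the superpotential if the gauge bundle is
nontrivial on it \cite{DSWW,Distler}. The following question goes back to
Witten \cite{Witten}. We take its formulation from the introduction of
\cite{Huybrechts}.

\begin{question}[Witten]\label{question}
Does $T_X\oplus\OO_X$ admit a stable deformation that is nontrivial on every
rational curve in $X$?
\end{question}

This question is the subject of Huybrechts's paper \cite{Huybrechts}. His
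questions on rigid and obstructed tangent bundles, recently answered by Wan
\cite{Wan} for threefolds that are not simply connected, were raised in the
course of studying it. Huybrechts showed that stable deformations of
$T_X\oplus\OO_X$ exist on complete intersections, and that on the general
quintic some of them are nontrivial on all lines. To our knowledge,
Question~\ref{question} has remained open for the quintic since then.

\begin{convention}\label{conv}
We work over $\CC$, and \emph{stable} means slope-stable. A \emph{rational
curve} in $X$ is a nonconstant morphism $f:\PP^1\to X$, and $E$ is
\emph{trivial} on it if $f^*E$ is trivial. A \emph{general} quintic is one in
a suitable nonempty Zariski open subset of $|\OO_{\PP^4}(5)|$. We write
$\Def_X(E)$ for the Kuranishi space of $E$ with $X$ fixed. A \emph{small
deformation} of $E$ is a fiber of the Kuranishi family over a sufficiently
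small neighborhood of the origin.
\end{convention}

\subsection{A negative answer for the general quintic}
Our main result determines all small deformations that satisfy Witten's
condition on rational curves.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^4$ be a general quintic threefold and let $k\ge0$. For a
small deformation $E$ of $T_X\oplus\OO_X^{\oplus k}$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $E$ is nontrivial on every rational curve in $X$;
\item[(b)] $E$ is nontrivial on every smooth rational curve of degree seven
in $X$;
\item[(c)] $E$ has a filtration by subbundles whose successive quotients are,
in some order, $T_X$ and $k$ copies of $\OO_X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:witten}
Let $X$ be a general quintic threefold.
\begin{enumerate}
\item[(i)] Every stable small deformation of $T_X\oplus\OO_X$ is trivial on
some smooth rational curve of degree seven.
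\item[(ii)] If an irreducible algebraic family of bundles on $X$ contains
$T_X\oplus\OO_X$ and a stable bundle, then its general member is trivial on
such a curve.
\item[(iii)] Every small deformation of $T_X$ that is not isomorphic to $T_X$
is trivial on such a curve.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k=1$, a bundle as in (c) has a proper subbundle of degree zero, so it is
not stable. This gives (i). In (ii), stability is Zariski open, so there are
stable members arbitrarily close to $T_X\oplus\OO_X$. Apply (i) to one of
them, and use that triviality on a fixed curve is also Zariski open. Part
(iii) is the case $k=0$.
\end{proof}

The tangent bundle of a smooth quintic is far from rigid: its Kuranishi space
is smooth of dimension $224$ \cite{Huybrechts,CCH}. Part~(iii) says that it
becomes rigid once its behavior on rational curves is prescribed.

\subsection{The quadrics of rational curves}
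Let $X=\{F=0\}$ be a smooth quintic. Write $S_4$ for the space of quartic
forms and $J_F\subset S_4$ for the span of the partial derivatives
$F_i=\partial F/\partial x_i$. The deformations in Question~\ref{question}
are governed by the $325$-dimensional space
\[
\HH_F=(S_4/J_F)^{\oplus5}.
\]
We write its elements as one-forms $\eta=\sum_{i=0}^4g_i\,dx_i$. A smooth
rational curve $C\subset X$ with normal bundle $\OO(-1)^{\oplus2}$ determines
a $2\times2$ matrix $M_C(\eta)$ of linear forms on $\HH_F$. Its determinant
$Q_C$ is the leading term of the equation expressing nontriviality on $C$.

\begin{theorem}\label{thm:quadrics}
For general $F$, the quadrics $Q_C$ of the smooth rational curves
$C\subset X$ of degree seven with normal bundle $\OO(-1)^{\oplus2}$ have no
common zero in $\PP(\HH_F)$.
\end{theorem}

The difficulty is that the curves are isolated and cannot be written down,
while each $Q_C$ has rank at most four. We degenerate $C$ to a chain of
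lines. The matrix $M_C$ then becomes triangular, and its diagonal entries
depend only on the two ends of the chain. On one member of the Dwork pencil
we find a chain of seven lines that returns to the line on which it starts.
The limit of $Q_C$ is then the square of a linear form, and the theorem
reduces to a calculation with the characters of a finite abelian group.

\subsection{Relation to earlier work and organization}
The description of the deformations by quintuples of quartics is the one
used in \cite{Huybrechts} and by Li--Yau \cite{LiYau}. Determinantal formulas
for the contribution of a single curve are standard in the physics
literature; see \cite{BDO}. Beasley--Witten \cite{BW} argue that these
contributions cancel when they are summed. Question~\ref{question} asks for
the stronger property that they vanish one at a time.

Producing rigid curves on a special quintic and deforming them to a general
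one is the method of Clemens and Katz \cite{Clemens,Katz}. The lines that we
use are the classical $375$ lines of the Dwork pencil and the lines found by
van Geemen \cite{AlbanoKatz,CDGS}. We also use the description of normal
bundles of nodal curves in \cite[\S2]{GHS}, and a theorem of Johnsen--Kleiman
\cite{JK}, recalled in Section~\ref{sec:chains}.

Section~\ref{sec:prelim} defines $M_C$ and derives Theorem~\ref{thm:main}
from Theorem~\ref{thm:quadrics}. Section~\ref{sec:chains} computes the limit
of $Q_C$ on a chain, and Section~\ref{sec:dwork} constructs the chain of seven
lines. Section~\ref{sec:characters} contains the character calculation and
proves Theorem~\ref{thm:quadrics}. Section~\ref{sec:scope} discusses what the
result does and does not cover.

\section{Deformation-theoretic preliminaries}\label{sec:prelim}

Let $X=\{F=0\}$ be a smooth quintic. For $G=(G_0,\dots,G_4)\in S_4^{\oplus5}$
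with no common zero on $X$, put
\[
A_G=\ker\bigl(G:\OO_X(1)^{\oplus5}\longrightarrow\OO_X(5)\bigr).
\]
This is a bundle of rank four with trivial determinant. Its isomorphism class
depends only on the span of the $G_i$. For $G=dF=(F_0,\dots,F_4)$ we write
$A=A_G$. The Euler sequence gives
\begin{equation}\label{eq:atiyah}
0\longrightarrow\OO_X\longrightarrow A\longrightarrow T_X\longrightarrow0 .
\end{equation}
Since $H^0(X,T_X)=0$, we have $H^0(X,A)=\CC$.

\subsection{Monads}
The bundle $T_X\oplus\OO_X^{\oplus k}$ is the cohomology of the monad
\begin{equation}\label{eq:monad}
K^\bullet:\qquad
\OO_X\xrightarrow{\ \alpha\ }\OO_X(1)^{\oplus5}\oplus\OO_X^{\oplus k}
\xrightarrow{\ \beta\ }\OO_X(5)
\end{equation}
with $\alpha=\alpha_0=(x_0,\dots,x_4;0)$ and $\beta=\beta_0=(dF;0)$.

\begin{lemma}\label{lem:monad}
Let $U$ be a neighborhood of $(\alpha_0,\beta_0)$ in the space of pairs with
$\beta\alpha=0$. Every sufficiently small deformation of
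$T_X\oplus\OO_X^{\oplus k}$ is the cohomology of a monad \eqref{eq:monad} with
$(\alpha,\beta)\in U$.
\end{lemma}

\begin{proof}
Put $E=T_X\oplus\OO_X^{\oplus k}$, and consider the spectral sequence
\[
E_1^{p,q}=\bigoplus_i\Ext^q(K^i,K^{i+p})\Longrightarrow\Ext^{p+q}(E,E).
\]
It is concentrated in the rows $q=0$ and $q=3$, because the bundles
$\OO_X(m)$ have no intermediate cohomology. The differential
$d_1:E_1^{1,0}\to E_1^{2,0}=H^0(\OO_X(5))$ is, up to signs, the derivative of
$(\alpha,\beta)\mapsto\beta\alpha$. It is surjective, since every quintic has
the form $\sum x_iG_i$. Thus the space of monads is smooth at
$(\alpha_0,\beta_0)$, with tangent space $\ker d_1$.

The only other term of total degree one is $E_2^{-2,3}$. It is Serre dual to
$E_2^{2,0}=0$. Hence the Kodaira--Spencer map $\ker d_1\to\Ext^1(E,E)$ is
surjective. A map from a smooth germ to $\Def_X(E)$ that is surjective on
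Zariski tangent spaces is a submersion onto a smooth germ, and the lemma
follows.
\end{proof}

\subsection{The matrix of a curve}
Let $C$ be a connected nodal curve of arithmetic genus zero. We call
$f:C\to X$ an \emph{immersion} if it is unramified. It need not be injective.
Its normal bundle $N_f$ is the dual of $\ker(f^*\Omega_X\to\Omega_C)$. This is
a bundle of rank two with $\det N_f\simeq\omega_C$, so $\chi(N_f)=0$.

Dualizing $f^*\Omega_X\to\Omega_C\to\omega_C$ gives a map
$\omega_C^{-1}\to f^*T_X$. Pulling back \eqref{eq:atiyah} along this map
defines a bundle $P_f$ and a sequence
\begin{equation}\label{eq:P}
0\longrightarrow\OO_C\longrightarrow P_f\longrightarrow\omega_C^{-1}
\longrightarrow0 .
\end{equation}
There are natural maps $P_f\to f^*A\to N_f$. If $C$ is smooth, they form a
short exact sequence.

A one-form $\eta=\sum g_i\,dx_i$ with $g_i\in S_4$ defines a map
$\OO_X(1)^{\oplus5}\to\OO_X(5)$. Restrict it to $A$ and apply the connecting
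map $\Hom(A,\OO_X(5))\to\Ext^1(A,A)$. The resulting class vanishes if all
$g_i$ lie in $J_F$, since $\eta$ then factors through $dF$. It therefore
depends only on the image of $\eta$ in $\HH_F$. Pulling it back to $C$ gives a
class in $\Ext^1(P_f,N_f)$. For a smooth point $r\in C$, cup product with this
class is a map
\begin{equation}\label{eq:M}
M_f(\eta):H^0\bigl(C,P_f(-r)\bigr)\longrightarrow H^1\bigl(C,N_f(-r)\bigr).
\end{equation}
The construction makes sense in families of pairs $(X,f)$.

Suppose now that $C\subset X$ is smooth and $N_f\simeq\OO(-1)^{\oplus2}$. Both
spaces in \eqref{eq:M} then have dimension two. We write $M_C=M_f$ and
$Q_C=\det M_C$. The quadratic form $Q_C$ is defined up to a nonzero scalar.

\begin{lemma}\label{lem:det}
For such a curve there is a polynomial $\Delta_C$ on $S_4^{\oplus5}$ with the
following properties. If $G$ has no common zero on $X$, then $A_G|_C$ is
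trivial if and only if $\Delta_C(G)\ne0$. Moreover,
\[
\Delta_C(dF+\eta)=Q_C(\eta)+O(\|\eta\|^3).
\]
\end{lemma}

\begin{proof}
Let $d=\deg C$. The groups $H^0$ and $H^1$ of $A_G|_C(-r)$ are the kernel and
cokernel of
\[
D_G:H^0\bigl(\OO_{\PP^1}(d-1)\bigr)^{\oplus5}\longrightarrow
H^0\bigl(\OO_{\PP^1}(5d-1)\bigr).
\]
This is a square matrix that depends linearly on $G$. A bundle of degree zero
on $\PP^1$ is trivial exactly when its twist by $\OO(-r)$ has no sections, so
$\det D_G$ has the first property.

We have $H^1(P_f(-r))=H^0(N_f(-r))=0$. Hence the kernel and cokernel of
$D_{dF}$ are the source and target of \eqref{eq:M}, and $D_\eta$ induces
$M_C(\eta)$ between them. Writing $D_{dF}$ in block form shows that the
expansion of $\det(D_{dF}+D_\eta)$ begins with a nonzero multiple of
$\det M_C(\eta)$. Take for $\Delta_C$ the appropriate multiple of $\det D_G$.
\end{proof}

\subsection{Reduction to the quadrics}

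\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:quadrics}]
A subbundle of degree zero in a trivial bundle on $\PP^1$ is trivial, and so is
its quotient. Since $T_X$ is nontrivial on every rational curve, (c) implies
(a). Clearly (a) implies (b).

Choose finitely many curves $C_1,\dots,C_m$ as in Theorem~\ref{thm:quadrics}
whose quadrics have no common zero. Fix a complement $J'$ of $J_F$ in $S_4$. On
$(J')^{\oplus5}\simeq\HH_F$ we have
$\max_j|Q_{C_j}(\eta)|\ge\epsilon\|\eta\|^2$ for some $\epsilon>0$. Every $G$
close to $dF$ has the same span as $dF+\eta$ for a small
$\eta\in(J')^{\oplus5}$. If $A_G$ is nontrivial on all the $C_j$, then
Lemma~\ref{lem:det} forces $\eta=0$. Thus, for $G$ close to $dF$,
\begin{equation}\label{eq:isolated}
A_G\text{ is nontrivial on }C_1,\dots,C_m
\quad\Longrightarrow\quad A_G\simeq A .
\end{equation}

Let $E$ be a small deformation that satisfies (b). By Lemma~\ref{lem:monad},
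$E=\ker\beta/\alpha(\OO_X)$, where $\beta=(G;R)$ with $G$ close to $dF$, and
$\alpha=(l;c)$ vanishes nowhere, with $c\in\CC^k$. There is an exact sequence
\[
0\longrightarrow A_G\longrightarrow\ker\beta\longrightarrow
\OO_X^{\oplus k}\longrightarrow0 .
\]
If $A_G$ were trivial on some $C_j$, then $\ker\beta$ and $E$ would be trivial
on it as well. Hence $A_G\simeq A$ by \eqref{eq:isolated}.

If $c\ne0$, then $E$ is an extension of $\OO_X^{\oplus(k-1)}$ by $A$. If
$c=0$, then $\alpha$ generates $H^0(A_G)$, and $E$ is an extension of
$\OO_X^{\oplus k}$ by $T_X$. In both cases \eqref{eq:atiyah} gives (c).
\end{proof}

\section{Degeneration to a chain of lines}\label{sec:chains}

We recall the description of $N_f$ on a component $B$ of a nodal curve
\cite[\S2]{GHS}. The bundle $N_f|_B$ consists of the sections of the normal
bundle of $f|_B$ that have at most a simple pole at each node, in the direction
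of the other branch. A local section of $N_f$ has a pole on one branch of a
node if and only if it has a pole on the other.

\subsection{The linear form of a pointed line}
Let $L\subset X$ be a line with $N_{L/X}\simeq\OO\oplus\OO(-2)$. The cokernel
of
\[
dF:H^0(\OO_L(1))^{\oplus5}\longrightarrow H^0(\OO_L(5))
\]
is $H^1(A|_L)=H^1(N_{L/X})\simeq\CC$. Let $\Phi_L:H^0(\OO_L(5))\to\CC$ be the
quotient map. For a point $p=[p_0:\dots:p_4]\in L$, let
$\lambda_p\in H^0(\OO_L(1))$ be an equation of $p$. Define
\begin{equation}\label{eq:mu}
\mu_{L,p}(\eta)=\Phi_L\Bigl(\lambda_p\sum_ip_i\,g_i|_L\Bigr),
\qquad \eta=\sum_i g_i\,dx_i .
\end{equation}
This is a linear form on $\HH_F$, well defined up to a nonzero scalar.

\subsection{The triangular limit}
Let $C=C_0\cup\dots\cup C_n$, with $n\ge2$, be a chain of projective lines
with nodes $\nu_i=C_{i-1}\cap C_i$. We call an immersion $f:C\to X$
\emph{balanced} if:
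\begin{enumerate}
\item[(1)] $f$ maps $C_0$ and $C_n$ isomorphically onto lines with normal
bundle $\OO\oplus\OO(-2)$, and $N_f\simeq\OO\oplus\OO(-1)$ on each of $C_0$ and
$C_n$;
\item[(2)] $N_f$ is trivial on each of $C_1,\dots,C_{n-1}$.
\end{enumerate}

\begin{proposition}\label{prop:chain}
Let $f$ be balanced, and let $r\in C_n$ be a smooth point of $C$. Then
$H^1(P_f(-r))=H^0(N_f(-r))=0$, both spaces in \eqref{eq:M} have dimension two,
and up to a nonzero scalar
\[
\det M_f=\mu_{f(C_0),f(\nu_1)}\cdot\mu_{f(C_n),f(\nu_n)} .
\]
\end{proposition}

\begin{proof}
The line bundle $\omega_C^{-1}$ has degree one on the two ends and degree zero
on the other components. By \eqref{eq:P}, the bundle $P_f$ is
$\OO\oplus\OO(1)$ on the ends and is trivial on the other components.

Let $V$ be either $P_f$ or $N_f$, and put $C'=C_1\cup\dots\cup C_{n-1}$. The
sheaf $V(-r)$ has a natural filtration whose successive quotients, starting
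from the subsheaf, are
\[
V|_{C_0}(-\nu_1),\qquad V|_{C'}(-\nu_n),\qquad V|_{C_n}(-r).
\]
The middle one has no cohomology, because $V$ is trivial on the chain $C'$.
For $V=P_f$ the outer ones have $(h^0,h^1)=(1,0)$, and for $V=N_f$ they have
$(h^0,h^1)=(0,1)$. This proves the assertions about dimensions. It also gives
exact sequences
\begin{gather*}
0\to H^0(P_f|_{C_0}(-\nu_1))\to H^0(P_f(-r))\to H^0(P_f|_{C_n}(-r))\to0,\\
0\to H^1(N_f|_{C_0}(-\nu_1))\to H^1(N_f(-r))\to H^1(N_f|_{C_n}(-r))\to0 .
\end{gather*}
Cup product is compatible with the filtrations, so $M_f(\eta)$ is a morphism
from the first sequence to the second. Its determinant is the product of the
two outer maps.

It remains to compute the map
\begin{equation}\label{eq:end}
H^0(P_f|_L(-1))\longrightarrow H^1(N_f|_L(-1))
\end{equation}
on an end, which we identify with a line $L$ whose node is $p$. The constant
vector $(p_0,\dots,p_4)$ defines a map $\OO_L(1)\to A|_L$. The vector fields in
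its image are tangent to $L$ and vanish at $p$. The map therefore factors
through $P_f|_L$, and it spans the source of \eqref{eq:end}. The form $\eta$
sends it to the quartic $h=\sum p_ig_i|_L$. Thus \eqref{eq:end} is given by
the image of $\partial h\in H^1(A|_L(-1))$, where $\partial$ is the connecting
map of the sequence defining $A$.

The trivial summands of $N_{L/X}$ and $N_f|_L$ are generated by the same
section, and the two bundles agree away from $p$. The induced map of quotients
$\OO(-2)\to\OO(-1)$ is therefore multiplication by $\lambda_p$. If
$\pi:A|_L\to\OO(-2)$ is the projection, then the composite
$A|_L\to N_f|_L\to\OO(-1)$ equals $\lambda_p\pi$. The second arrow identifies
the target of \eqref{eq:end} with $H^1(\OO(-2))$. Under this identification,
the image of $\partial h$ is
$\pi\,\partial(\lambda_ph)=\Phi_L(\lambda_ph)=\mu_{L,p}(\eta)$.
\end{proof}

\subsection{Deformation to a general quintic}
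We use the following part of the main theorem of \cite{JK}. On a general
quintic there is no connected, reduced and reducible curve of degree at most
nine with rational components. Every irreducible rational curve of degree at
most nine on it is smooth, except for six-nodal plane quintics.

The spaces $\HH_F$ form a vector bundle over the space of smooth quintic forms,
so it makes sense to take limits of quadratic forms on them.

\begin{proposition}\label{prop:smoothing}
Let $f:C\to X$ be a balanced immersion of degree seven whose image is not a
line, and suppose that $H^0(C,N_f)=0$. Then every general quintic $X'=\{F'=0\}$
sufficiently close to $X$ contains a smooth rational curve $C_{F'}$ of degree
seven with normal bundle $\OO(-1)^{\oplus2}$. After rescaling, $Q_{C_{F'}}$
tends to $\det M_f$ as $F'\to F$.
\end{proposition}

\begin{proof}
The tangent and obstruction spaces of the stable map $f$ are $H^0(N_f)$ and
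$H^1(N_f)$. Both vanish, since $\chi(N_f)=0$. Hence $f$ extends to a family of
stable maps $f_{F'}:C_{F'}\to X'$ over a ball around $F$. After shrinking the
ball, each $f_{F'}$ is an immersion, its normal bundle has no sections, and its
image is not a line.

For general $F'$ the image is irreducible by \cite{JK}. Its degree divides
seven, so it equals seven. Since no component is contracted, $C_{F'}$ is
irreducible and maps birationally onto its image, which is smooth by \cite{JK}.
Thus $f_{F'}$ embeds $\PP^1$, with normal bundle $\OO(-1)^{\oplus2}$.

Extend $r$ to a section of the family. By the vanishings in
Proposition~\ref{prop:chain}, the sources and targets of \eqref{eq:M} form
vector bundles of rank two near $F$, compatibly with base change. The maps
$M_{f_{F'}}$ vary holomorphically, and hence so do their determinants.
\end{proof}

\section{A chain of seven lines on a Dwork quintic}\label{sec:dwork}

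In this section and the next, $X$ is defined by
\begin{equation}\label{eq:dwork}
F=\tfrac15(x_0^5+x_1^5+x_2^5+x_3^5+x_4^5)-2x_0x_1x_2x_3x_4 .
\end{equation}
It is smooth because $2^5\ne1$. The coefficient $2$ is chosen so that a van
Geemen line meets one of the $375$ isolated lines. The form $F$ is invariant
under the group $\Gamma$ generated by the coordinate permutations and by
\[
D=\{\diag(\zeta_0,\dots,\zeta_4):\zeta_i^5=1,\ \zeta_0\cdots\zeta_4=1\}.
\]

\subsection{A grid of rigid lines}
For fifth roots of unity $\zeta$ and $\xi$, the threefold $X$ contains the line
\[
\ell_{\zeta,\xi}=\{[0:-\zeta y:-\xi z:y:z]\}.
\]
The group $D$ permutes these lines transitively. Lines with the same $\zeta$
meet at the point $z=0$, and lines with the same $\xi$ meet at the point $y=0$.

On $\ell=\ell_{1,1}$ use the normal coordinates
$(n_0,n_1,n_2)=(x_0,\,x_1+x_3,\,x_2+x_4)$. The normal bundle $N_{\ell/X}$ is the
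kernel of
\[
(-2y^2z^2,\ y^4,\ z^4):\OO(1)^{\oplus3}\longrightarrow\OO(5).
\]
Thus
\begin{equation}\label{eq:e}
N_{\ell/X}=\OO(-1)e_1\oplus\OO(-1)e_2,\qquad
e_1=(y^2,2z^2,0),\quad e_2=(z^2,0,2y^2).
\end{equation}
The other lines of the grid through $z=0$ have normal direction $(0,0,1)$,
which is that of $e_2$. Those through $y=0$ have normal direction $(0,1,0)$,
which is that of $e_1$. By symmetry, the same description holds on every
$\ell_{\zeta,\xi}$.

\subsection{A van Geemen line}
Let $\omega$ be a primitive cube root of unity, and put
\[
a=\omega-1,\qquad b=\omega^2-1,\qquad\delta=a-b .
\]
Then
\[
ab=3,\qquad \delta^2=-3,\qquad a^5+b^5=27,\qquad a^5-b^5=9\delta .
\]
Define
\begin{equation}\label{eq:L}
L=\{[u+v:u+\omega v:u+\omega^2v:au:bu]\}.
\end{equation}
Both terms of \eqref{eq:dwork} restrict to $6u^2(u^3+v^3)$ on $L$, so
$L\subset X$. The partial derivatives restrict as follows:
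\begin{equation}\label{eq:partials}
\begin{aligned}
F_j|_L&=-5u^4+4uv^3+\omega^j(10u^3v+v^4)\qquad(j=0,1,2),\\
aF_3|_L&=(a^5-6)u^4-6uv^3,\\
bF_4|_L&=(b^5-6)u^4-6uv^3 .
\end{aligned}
\end{equation}
They span $\langle u^4,\,uv^3,\,10u^3v+v^4\rangle$. The multiples of this space
by linear forms span a hyperplane in $H^0(\OO_L(5))$. Therefore
$h^1(N_{L/X})=1$ and $N_{L/X}\simeq\OO\oplus\OO(-2)$. If $h_j$ denotes the
coefficient of $u^{e-j}v^j$ in a binary form $h$ of degree $e$, then
\begin{equation}\label{eq:Phi}
\Phi_L(h)=h_2-10h_5 .
\end{equation}
Setting $(u,v)=(1,-1)$ gives the point
\[
p=[0:-a:-b:a:b]\in L\cap\ell .
\]
It lies on no other line of the grid, since $ab\ne0$.

\begin{lemma}\label{lem:transverse}
At $p$, the direction of $L$ in $N_{\ell/X}$ is neither that of $e_1$ nor that
of $e_2$. The direction of $\ell$ in $N_{L/X}$ is not that of the summand
$\OO$.
\end{lemma}

\begin{proof}
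The vector $(1,1,1,a,b)$ on $L$ has normal coordinates
$(n_0,n_1,n_2)=(1,\omega,\omega^2)$. Comparison with \eqref{eq:e} gives the
first assertion.

For the second, consider
\[
\sigma=4u\,(1,\omega^2,\omega,0,0)
+v\,\bigl(0,0,0,(1+5\delta)a,(1-5\delta)b\bigr).
\]
By \eqref{eq:partials},
\[
\sum_i\sigma_iF_i|_L=12u(10u^3v+v^4)+v(-120u^4-12uv^3)=0 .
\]
Thus $\sigma$ defines a section of $N_{L/X}$. The linear form
$x_1+x_3-\omega x_0$ vanishes on $L$ and on $\ell$. Since $a=(\delta-3)/2$, its
value on $\sigma(1,-1)$ is
\[
-4\delta-(1+5\delta)a=9+3\delta\ne0 .
\]
Hence $\sigma$ generates the summand $\OO$, and $\sigma(p)$ is not tangent to
the plane spanned by $L$ and $\ell$.
\end{proof}

\subsection{The chain}
Fix a fifth root of unity $\zeta\ne1$. Let $f:C_0\cup\dots\cup C_6\to X$ map the
components, in order, isomorphically onto
\begin{equation}\label{eq:chain}
L,\quad \ell_{1,1},\quad \ell_{1,\zeta},\quad \ell_{\zeta,\zeta},\quad
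\ell_{\zeta,1},\quad \ell_{1,1},\quad L .
\end{equation}
Consecutive lines are distinct and meet, so $f$ is an immersion. The nodes
$\nu_1$ and $\nu_6$ both map to $p$. The nodes $\nu_2$ and $\nu_4$ lie at $z=0$,
and the nodes $\nu_3$ and $\nu_5$ lie at $y=0$.

\begin{proposition}\label{prop:seven}
The immersion $f$ is balanced and $H^0(N_f)=0$. Up to a nonzero scalar,
\[
\det M_f=\mu_{L,p}^2 .
\]
\end{proposition}

\begin{proof}
On an end, the second assertion of Lemma~\ref{lem:transverse} allows us to
split $N_{L/X}$ so that the direction of $\ell$ lies in the summand $\OO(-2)$.
Hence $N_f\simeq\OO\oplus\OO(-1)$ there.

On each of the other components, $N_f$ is obtained from $\OO(-1)^{\oplus2}$ by
allowing poles at two points. The two polar directions lie in different
subbundles $\OO(-1)$. This follows from \eqref{eq:e} for $C_2,C_3,C_4$, and from
Lemma~\ref{lem:transverse} for $C_1,C_5$. Therefore $N_f$ is trivial on these
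components, and $f$ is balanced.

Let $s\in H^0(N_f)$. On each end, $s$ is a multiple of $\sigma$, so it has no
pole at $\nu_1$ or $\nu_6$. The components $C_1,\dots,C_5$ map into the
hyperplane $x_0=0$. Near each of the nodes $\nu_2,\dots,\nu_5$, the coordinate
$n_0(s)$ is therefore a regular section of $f^*\OO(1)$ on $C$. In particular,
it takes the same value on the two branches.

On $C_1,\dots,C_4$ the section $s$ has poles only at $z=0$ and $y=0$, so
\eqref{eq:e} gives
\[
s=c\,\frac{e_2}{z}+c'\,\frac{e_1}{y},\qquad n_0(s)=cz+c'y .
\]
Here the constants depend on the component. Thus $n_0(s)$ vanishes at one of
the points $z=0$, $y=0$ exactly when $s$ has no pole at the other.

On $C_1$ the point $y=0$ is not a node, so $n_0(s)$ vanishes at $\nu_2$.
Applying the last observation on $C_2$, $C_3$, $C_4$ in turn, we find that $s$
has no pole at $\nu_3$, that $n_0(s)$ vanishes at $\nu_4$, and that $s$ has no
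pole at $\nu_5$. So $s|_{C_5}$ has no poles, and it vanishes by \eqref{eq:e}. On
every component, a nonzero section of $N_f$ vanishes nowhere. Since $C$ is
connected, $s=0$.

The formula for $\det M_f$ is now Proposition~\ref{prop:chain}.
\end{proof}

\section{The character calculation}\label{sec:characters}

We keep the quintic \eqref{eq:dwork}. The group $\Gamma$ acts on $\HH_F$ by
pullback of one-forms.

\begin{proposition}\label{prop:span}
If $\eta\in\HH_F$ satisfies $\mu_{L,p}(\gamma^*\eta)=0$ for every
$\gamma\in\Gamma$, then $\eta=0$.
\end{proposition}

\begin{proof}
These elements form a $\Gamma$-invariant subspace. We may therefore assume that
$\eta$ is an eigenvector of $D$.

Write the pullback of $\eta$ under the parametrization \eqref{eq:L} as
$\varphi\,du+\psi\,dv$. The cyclic permutations of $x_0,x_1,x_2$ preserve $L$,
and carry $p$ to the points $(u,v)=(1,-\omega^{-j})$. By \eqref{eq:mu},
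\[
\Phi_L\bigl((u+\omega^jv)(\varphi-\omega^{-j}\psi)\bigr)=0,\qquad j=0,1,2 .
\]
The coefficients of $\omega^j$ and $\omega^{-j}$ must vanish separately, so
$\Phi_L(v\varphi)=\Phi_L(u\psi)=0$. By \eqref{eq:Phi}, this says
\begin{equation}\label{eq:test}
\varphi_1=10\varphi_4,\qquad\psi_2=0 .
\end{equation}
The same equations hold on every line obtained from $L$ by permuting the
coordinates. On such a line, $x_i$ is a nonzero multiple of $u+s_iv$. The
\emph{slopes} $s_i$ are $1,\omega,\omega^2,0,0$, in any order that we choose.

For a monomial $m=\prod x_i^{m_i}$ of degree five, consider a one-form
\[
\theta_m=m\sum_{i:\,m_i>0}c_i\frac{dx_i}{x_i}.
\]
Under $D$ it transforms as $m$ does. Set $u=1$ and
$\bar m=\prod(1+s_iv)^{m_i}$. Up to a common nonzero factor, the contributions
of $\theta_m$ to $\varphi$ and $\psi$ are
\begin{equation}\label{eq:contribution}
\bar m\sum_i\frac{c_i}{1+s_iv}
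\qquad\text{and}\qquad
\bar m\sum_i\frac{c_is_i}{1+s_iv}.
\end{equation}

Two monomials have the same character when their exponent vectors differ by a
multiple of $(1,1,1,1,1)$ modulo five. Inspecting the seven partitions of five,
we find that the classes are, up to permutation,
\[
\{x_0^3x_1^2\},\quad\{x_0^3x_1x_2\},\quad\{x_0^2x_1^2x_2\},\quad
\{x_0^4x_1,\ x_1^2x_2x_3x_4\},
\]
and the class $\{x_0^5,\dots,x_4^5,\ x_0x_1x_2x_3x_4\}$ of the trivial
character. We treat them in turn.

\medskip
\noindent\emph{Case 1: $\eta=\theta_m$, with $m$ in one of the first three
classes.}
Put $c=\sum c_i$. Give slope $1$ to a variable $x_j$ dividing $m$, and slope $0$
to the other variables of $m$, of which there are at most two. Then
\begin{equation}\label{eq:onevariable}
\varphi=(c-c_j)(1+v)^{m_j}+c_j(1+v)^{m_j-1}.
\end{equation}
Since $m_j\le3$, the first equation of \eqref{eq:test} reads $c_j=m_jc$. Summing
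over $j$ gives $c=5c$. Hence $c=0$, and all $c_j$ vanish.

\medskip
\noindent\emph{Case 2: the trivial character.}
In $\HH_F$ we have the relations
\begin{equation}\label{eq:jacobian}
x_j^4\,dx_i=2\Bigl(\prod_{t\ne j}x_t\Bigr)dx_i .
\end{equation}
We may therefore take $\eta=\theta_m$ with $m=x_0x_1x_2x_3x_4$. Then
$\bar m=1+v^3$. By \eqref{eq:contribution}, the two equations \eqref{eq:test}
become
\begin{equation}\label{eq:three}
\sum_{s_i\ne0}c_is_i=0,\qquad\sum_{s_i\ne0}c_i=0 .
\end{equation}
Exchanging the slopes $\omega$ and $\omega^2$ gives a third independent
equation. So $c_i=0$ for the three variables of nonzero slope, and these
variables are arbitrary.

\medskip
\noindent\emph{Case 3: the class $\{x_0^4x_1,\ x_1^2x_2x_3x_4\}$.}
Using \eqref{eq:jacobian}, we may write
\[
\eta=x_1^2x_2x_3x_4\sum_{i=2}^4c_i\frac{dx_i}{x_i}
+x_0^4x_1\Bigl(c_0\frac{dx_0}{x_0}+c_1\frac{dx_1}{x_1}\Bigr).
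\]
Give slope $0$ to $x_0$ and $x_1$. The second summand pulls back to a multiple
of $u^4du$ and does not affect \eqref{eq:test}. The first has $\bar m=1+v^3$ and
gives \eqref{eq:three} again. Hence $c_2=c_3=c_4=0$.

Formula \eqref{eq:onevariable} now applies to $m=x_0^4x_1$. With $j=1$ it gives
$\varphi_1=c_0$ and $\varphi_4=0$, so $c_0=0$. With $j=0$ it then gives
$\varphi=c_1(1+v)^4$. Thus $4c_1=10c_1$, and $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Let $f$ be the chain \eqref{eq:chain}. By Proposition~\ref{prop:seven}, each of
the finitely many maps $\gamma\circ f$, for $\gamma\in\Gamma$, satisfies the
hypotheses of Proposition~\ref{prop:smoothing}. Moreover,
$\det M_{\gamma\circ f}(\eta)$ is a nonzero multiple of
$\mu_{L,p}(\gamma^*\eta)^2$. By Proposition~\ref{prop:span}, these quadrics have
no common zero in $\PP(\HH_F)$.

Since projective space is compact, the same holds for all nearby systems of
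quadrics. Proposition~\ref{prop:smoothing} therefore gives the conclusion of the
theorem for all quintics in a nonempty Euclidean open set. The smooth quintics
for which the conclusion holds form a constructible set, by Chevalley's theorem.
This set is Zariski dense, so it contains a nonempty Zariski open subset.
\end{proof}

By Section~\ref{sec:prelim}, this also completes the proof of
Theorem~\ref{thm:main}.

\section{Other threefolds and the scope of the result}\label{sec:scope}

Lines cannot replace the curves of degree seven in Theorem~\ref{thm:main}, as
the examples of \cite{Huybrechts} show. The reason is visible in our notation.
Take $G=dF+g\,dx_0$ for a small quartic $g$. Every line in $X$ contains a point
$p$ with $p_0=0$, and $\sum p_iG_i=\sum p_iF_i$ vanishes on that line. So $A_G$
is nontrivial on every line, whereas \eqref{eq:isolated} shows that for general
$X$ it is trivial on a curve of degree seven unless $g\in J_F$. We do not know
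the smallest degree that would suffice.

If infinite fundamental groups are allowed, as they are in \cite{Wan}, then the
answer to Question~\ref{question} can be positive for a vacuous reason.

\begin{proposition}
Let $Z$ be the Igusa threefold of \cite{Wan}. Then $Z$ contains no rational
curve, and $T_Z\oplus\OO_Z$ has arbitrarily small stable deformations.
\end{proposition}

\begin{proof}
There is an \'etale cover $q:\widetilde Z\to Z$ with group $(\ZZ/2)^2$, where
$\widetilde Z$ is an abelian threefold. Hence $Z$ contains no rational curve.
The bundle $T_Z$ is the sum of the flat line bundles of the three nontrivial
characters, so $q_*\OO_{\widetilde Z}\simeq T_Z\oplus\OO_Z$.

The covering group acts faithfully on $\operatorname{Pic}^0(\widetilde Z)$. For
general $\Lambda\in\operatorname{Pic}^0(\widetilde Z)$, the bundle
$q^*q_*\Lambda$ is therefore a sum of four pairwise nonisomorphic flat line
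bundles, which the group permutes transitively. A saturated subsheaf of
$q_*\Lambda$ of nonnegative degree pulls back to an invariant sum of some of
them. Thus $q_*\Lambda$ is stable. Let $\Lambda$ tend to $\OO_{\widetilde Z}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns single curves, and it does not assert that the
total worldsheet superpotential is nonzero. It shows that on the general quintic
the cancellation argued in \cite{BW} cannot hold term by term along any stable
deformation issuing from $T_X\oplus\OO_X$.
\end{remark}

Theorem~\ref{thm:main} is local in the bundle and generic in the quintic. It
excludes every family of stable bundles that issues from $T_X\oplus\OO_X$ and is
nontrivial on all rational curves. It does not exclude special bundles with this
property far away in the moduli space. Nor does it treat special quintics, or
other families of simply connected Calabi--Yau threefolds.

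\begin{thebibliography}{99}

\bibitem{AlbanoKatz}
A.~Albano and S.~Katz, \emph{Van Geemen's families of lines on special quintic
threefolds}, Manuscripta Math. \textbf{70} (1991), 183--188.

\bibitem{BW}
C.~Beasley and E.~Witten, \emph{Residues and world-sheet instantons}, J. High
Energy Phys. (2003), no.~10, 065.

\bibitem{BDO}
E.~I. Buchbinder, R.~Donagi, and B.~A. Ovrut, \emph{Superpotentials for vector
bundle moduli}, arXiv:hep-th/0205190.

\bibitem{CDGS}
P.~Candelas, X.~de~la~Ossa, B.~van Geemen, and D.~van Straten, \emph{Lines on
the Dwork pencil of quintic threefolds}, Adv. Theor. Math. Phys. \textbf{16}
(2012), 1779--1836.

\bibitem{CCH}
I.~Choe, K.~Chung, and J.-M. Hwang, \emph{Deformations of the tangent bundle of
a projective hypersurface}, arXiv:2506.20085.

\bibitem{Clemens}
H.~Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not
finitely generated}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{58} (1983),
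19--38.

\bibitem{DSWW}
M.~Dine, N.~Seiberg, X.-G. Wen, and E.~Witten, \emph{Nonperturbative effects on
the string world sheet}, Nuclear Phys. B \textbf{278} (1986), 769--789.

\bibitem{Distler}
J.~Distler, \emph{Resurrecting $(2,0)$ compactifications}, Phys. Lett. B
\textbf{188} (1987), 431--436.

\bibitem{GHS}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{The tangent bundle of a Calabi--Yau manifold---deformations
and restriction to rational curves}, Comm. Math. Phys. \textbf{171} (1995),
139--158.

\bibitem{JK}
T.~Johnsen and S.~L. Kleiman, \emph{Rational curves of degree at most $9$ on a
general quintic threefold}, Comm. Algebra \textbf{24} (1996), 2721--2753.

\bibitem{Katz}
S.~Katz, \emph{On the finiteness of rational curves on quintic threefolds},
Compositio Math. \textbf{60} (1986), 151--162.

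\bibitem{LiYau}
J.~Li and S.-T. Yau, \emph{The existence of supersymmetric string theory with
torsion}, J. Differential Geom. \textbf{70} (2005), 143--181.

\bibitem{Wan}
X.~Wan, \emph{Rigid and obstructed tangent bundles on Calabi--Yau threefolds},
arXiv:2609.27271.

\bibitem{Witten}
E.~Witten, \emph{New issues in manifolds of $SU(3)$ holonomy}, Nuclear Phys. B
\textbf{268} (1986), 79--112.

\end{thebibliography}
\end{document}
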